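# Non-Abelian Saddle Points and Exact 't Hooft Loops on $S^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the localization equations for a supersymmetric 't Hooft loop on $S^4$ have non-abelian solutions. For any compact connected gauge group, all smooth solutions are abelian if and only if the magnetic charge obeys $\alpha\cdot B\le2$ for every root. Beyond this bound there are saddle points that the formula of Gomis, Okuda and Pestun omits. We derive a corrected formula for arbitrary products of minuscule loops in Lagrangian $\mathcal N=2$ theories. In $SU(2)$ $\mathcal N=2^*$ theory it agrees with the Liouville prediction for every charge $p$, whereas the earlier formula does so only for $p\le2$. At $p=3$ we compute the missing term in closed form and match it to the two non-abelian solutions.

## 1 Introduction

Supersymmetric localization reduces certain path integrals of interacting gauge theories to ordinary integrals. It starts from a list of the supersymmetric field configurations, and its answer is exact only if the list is complete. For $\mathcal N=2$ theories on $S^4$, with or without Wilson loops, this was carried out by Pestun [2].

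The magnetic counterpart of a Wilson loop is an 't Hooft loop, defined by a Dirac singularity of charge $B$ along a curve. Gomis, Okuda and Pestun [1] expressed its expectation value on $S^4$ as a sum over abelian saddle points, dressed by point-like instantons at the poles and by monopole bubbling on the loop. Later work has corrected and extended the bubbling factor [3–6]. The restriction to abelian saddle points has been retained [7,8].

In this paper we show that this list is incomplete. For any compact connected gauge group $G$ we find that

$$
\text{all smooth saddle points are abelian}\iff \alpha\cdot B\le2\ \text{ for every root }\alpha .\tag{1.1}
$$

For $G=SO(3)$ and charge $p=\alpha\cdot B\ge3$ we construct non-abelian solutions with $p-3$ complex parameters. For $p=3$ there are exactly two.

Their effect can be computed without integrating over them. Consider loops with minuscule charges $B_1,\dots,B_p$, meaning $|\alpha\cdot B_i|\le1$. For $U(N)$ and $PSU(N)$, every charge is a sum of these. We prove that all non-abelian solutions disappear when the loops are placed at the latitudes $h_i=\sin^2(\vartheta_i/2)=2^{-i}$. Localizing there gives

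$$
\Big\langle\prod_{i=1}^pT(B_i)\Big\rangle=\sum_{\nu_i\in W\cdot B_i}\int da\;Z_{\rm north}(\hat a_N)\,Z_{\rm south}(\hat a_S)\prod_{i=1}^pZ_{\rm loop}(\hat a_S,\nu_i),\tag{1.2}
$$

$$
\hat a_N=ia-\sum_i(1-h_i)\nu_i,\qquad \hat a_S=ia+\sum_ih_i\nu_i .\tag{1.3}
$$

Here $W$ is the Weyl group and $a$ runs over the Cartan subalgebra. The factors are the local contributions computed in [1], whose contours correspond to $h_i=\frac12$.

In $SU(2)$ $\mathcal N=2^*$ theory, we prove that (1.2) equals the Liouville loop expectation value of [9,10] for all $p$. The comparison in [1] assumed that a contour shift crosses no poles. For real mass $m\ne0$ we show that the resulting expression $\langle T_p\rangle_{\rm ab}$ is correct for $p\le2$, diverges for even $p\ge4$, and misses a nonzero term for odd $p\geq3$. In the first such case,

$$
\langle T_3\rangle-\langle T_3\rangle_{\rm ab}=-\frac{4m\sinh\pi m}{|\mathsf G(2+im)|^4}\;{\rm Re}\Big[q^{-1/4}Z_{\rm inst}(1)\,\overline{Z_{\rm inst}(0)}\Big].\tag{1.4}
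$$

Here $\mathsf G$ is the Barnes function, $q=e^{2\pi i\tau}$, and the argument of $Z_{\rm inst}$ is $\alpha\cdot\hat a$.

The statements about solutions are proved mathematically. So are the statements about integrals, with instanton sums treated as formal series. The identification of (1.2) with the path integral is a localization argument, whose two inputs are stated in section 5.

Our tools have several sources. The lift of singular monopoles to instantons is Kronheimer's [11]. Their description by Hecke modifications is due to Kapustin and Witten [12], and our stability inequality adapts that of Charbonneau and Hurtubise [13]. Empty chambers, and the relation between poles of Nekrasov functions and stable bundles, are familiar from Donaldson theory [14,15].

Section 2 rewrites the localization equations as Bogomolny equations on a wormhole. Section 3 proves two vanishing theorems, and section 4 constructs the non-abelian solutions. Section 5 derives (1.2), and section 6 compares it with Liouville theory. Three appendices contain supporting computations.

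## 2 't Hooft Loops in $S^4$ and Localization Equations

### 2.1 Reduction to Three Dimensions

We use the conventions of [1] with unit radius. Thus $D=d+A$, the fields are anti-Hermitian, and $|X|^2=-{\rm Tr}X^2$. The metric is

$$
ds^2=d\vartheta^2+\sin^2\vartheta\,\big(\tfrac14d\Omega_2+\eta^2\big),\qquad \eta=d\psi+\omega,\qquad d\omega=\tfrac12{\rm vol}_{S^2}.
$$

The square of the supercharge $Q$ generates $v=\partial_\psi$, and a loop may occupy any orbit of $v$.

At a saddle point the hypermultiplets vanish. The scalar $\Phi_0$ is covariantly constant, commutes with $\Phi\equiv\Phi_9$, and determines the auxiliary fields $K_j$. The remaining equations are [1, §3.3]

$$
i_vF=-D(\cos\vartheta\,\Phi),\qquad i_vD\Phi=0,\qquad i_v{*F}=D\Phi .\tag{2.1}
$$

For $\theta\ne0$ the real parts of the fields obey the same equations.

Conversely, a solution of (2.1) with $\Phi_0=K_j=0$ is a saddle point. Indeed, $Q\cdot\Psi=0$ then imposes at most seven linear conditions on $(F,D\Phi,\Phi)$, the eighth being the invariance of $\Phi_0$. These imply (2.1), which consists of seven independent conditions wherever $v\neq0$.

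Define $\hat A=A-\cos\vartheta\,\Phi\,\eta$ and $\varphi=\sin^2\vartheta\,\Phi$. Then (2.1) becomes

$$
i_v\hat F=0,\qquad i_vD\varphi=0,\qquad i_v{*\hat F}=\sin^{-2}\vartheta\,D\varphi .\tag{2.2}
$$

The first two equations say that the fields descend locally to the orbit space $M=(0,\pi)\times S^2$. The third is the Bogomolny equation

$$
\hat F=*_MD\varphi,\qquad ds^2_M=\frac{d\vartheta^2+\frac14\sin^2\vartheta\,d\Omega_2}{\sin^6\vartheta}=dt^2+f^2d\Omega_2=\frac{U^4}{64}\,dy^2 .\tag{2.3}
$$

Here $f=1/(2\sin^2\vartheta)$, $y\in\mathbb R^3$, $|y|=\rho=\tan^2(\vartheta/2)$ and $U=1+1/\rho$. The orientation is $dt\wedge\varpi$ with $\varpi=-{\rm vol}_{S^2}$, and $\zeta$ will denote a compatible complex coordinate on $S^2=\mathbb P^1$.

This is the Einstein–Rosen bridge. Its two ends are the poles $N$ and $S$, where $\varphi\to0$. The latitude $h=\sin^2(\vartheta/2)$ satisfies $dt/f^2=8\,dh$.

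### 2.2 Boundary Conditions

A loop is a point $y_i\in M$. The Green's function with a pole there is

$$
V_i(y)=\frac{4}{U(y_i)\,U(y)\,|y-y_i|}.\tag{2.4}
$$

It behaves as $1/2\delta$ at distance $\delta$ from $y_i$. The ratio $V_i/\sin^2\vartheta$ tends to $1-h_i$ at $N$ and to $h_i$ at $S$.

Given a positive harmonic function $V$ and a circle connection with $d\Theta=*_MdV$, set

$$
ds^2_X=f^{-2}\big(V\,ds_M^2+V^{-1}\Theta^2\big),\qquad \Omega=f^{-2}dt\wedge\Theta+V\varpi,\qquad \mathcal A=\hat A-\phi\,\Theta,\qquad\phi=\varphi/V .\tag{2.5}
$$

The form $\Omega$ is closed, and $d\zeta$ and $V\,dt+i\Theta$ define an integrable complex structure. The metric is therefore Kähler, as in LeBrun's ansatz [16]. Moreover

$$
F_{\mathcal A}=(\hat F-*_MD\varphi)+(V*_MD\phi-D\phi\wedge\Theta).
$$

The second bracket is anti-self-dual, so $F_{\mathcal A}^+=0$ is equivalent to (2.3).

For $V=V_i$, the metric extends smoothly over $y_i$ to a ball in $\mathbb C^2$ (appendix A). Following [11] and [1, App. F], the 't Hooft boundary condition is that $\mathcal A$ extends smoothly, with $\phi$ conjugate to $B_i$ at the origin. This gives $\varphi=B_i/2\delta+O(1)$. A *smooth solution* obeys this condition at each loop and is smooth everywhere else on $S^4$, including the poles.

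Parallel transport of the values of $\hat F$ and $\varphi$ to a base point generates a Lie algebra $\mathfrak h\subset\mathfrak g$. We call the solution *abelian* if $\mathfrak h$ is abelian. In that case $\varphi$ is harmonic and vanishes at both ends, so

$$
\varphi=\sum_i\nu_iV_i,\qquad \nu_i\in W\cdot B_i,\qquad\Phi_0=a .\tag{2.6}
$$

The gauge field is then determined, since the complement of the loops and poles is simply connected. The parameters $\hat a_N=i\Phi_0-\Phi(N)$ and $\hat a_S=i\Phi_0+\Phi(S)$ are those of (1.3).

## 3 Completeness of Solutions

### 3.1 The Boundary Terms

The argument of [1, §3.3] squares the last equation of (2.2), integrates by parts and discards the boundary term. That term does not vanish on the background, and there are further terms at the poles.

To see what the argument gives, take one equatorial loop and $\phi=\varphi/V_1$. The Bianchi identity gives $D{*D\varphi}=0$, hence $\Delta(V_1|\phi|^2)=2V_1|D\phi|^2$. Integrating,

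$$
\int_MV_1|D\phi|^2=\pi\Big(|B|^2-2|\Phi(N)|^2-2|\Phi(S)|^2\Big).\tag{3.1}
$$

The abelian solution has $\Phi(N)=\Phi(S)=B/2$. Smaller values at the poles are not excluded, and we will see that they occur.

### 3.2 A Stability Inequality

Suppose a solution is non-abelian, so that the semisimple algebra $\mathfrak s=[\mathfrak h,\mathfrak h]$ is nonzero. By (2.2), the holonomy around the orbits of $v$ is parallel and commutes with $\varphi$. It therefore centralizes $\mathfrak h$, and the parallel subbundle with fibre $\mathfrak s_{\mathbb C}$ descends to a bundle $E$ on $M\setminus\{y_i\}$.

With $H=i\,{\rm ad}\,\varphi$, equation (2.3) reads

$$
[D_{\bar\zeta},D_t-H]=0,\qquad i\hat F|_{S^2}=f^2(D_tH)\,\varpi .\tag{3.2}
$$

Each sphere of constant $t$ thus carries a holomorphic bundle, of degree zero because $E$ is real. Transport by $D_t-H$ identifies these bundles between consecutive loops.

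Across $y_i$, the transport is ${\rm diag}(\zeta^{k_1},\zeta^{k_2},\dots)$ in suitable holomorphic frames [12,13]. Here $\zeta$ is centred at $y_i$, and the $k_j$ are the weights of $B_i$ on $\mathfrak s_{\mathbb C}$. This holds because the lift of $E$ to $\mathbb C^2$ is an equivariant holomorphic bundle, and so has a frame of weight vectors.

A line subbundle on one sphere determines, by transport and saturation, a line subbundle $L_h$ at every other latitude not occupied by a loop. We claim that

$$
\deg L\equiv\int_0^1\deg L_h\,dh<0 .\tag{3.3}
$$

Let $P$ be the orthogonal projection on $L$, and let $\chi(t)=\int_{S^2}{\rm tr}(PH)\,\varpi$. Invariance under transport gives $D_tP=(1-P)HP+PH(1-P)$. The Chern–Weil formula and (3.2) then give

$$
\chi'(t)=f^{-2}\big(2\pi\deg L_h+\|\bar\partial P\|^2\big)+2\,\|(1-P)HP\|^2 .\tag{3.4}
$$

The function $\chi$ vanishes at both ends. It is continuous across the loops by dominated convergence, since $|H|=O(1/\delta)$. Integrating (3.4) with $dt/f^2=8\,dh$ yields $\deg L\le0$.

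Equality would make $L$ parallel and invariant under $\varphi$. Its fibre would then be a one-dimensional ideal of $\mathfrak s_{\mathbb C}$, which is impossible. This proves (3.3).

### 3.3 Small Charges

Take one loop with $\alpha\cdot B\le2$ for all roots, and suppose $\mathfrak s\ne0$. Let $E_N$ and $E_S$ be the bundles on its two sides. Fewer than $\frac12\dim\mathfrak s$ of the weights $k_j$ are positive, and each is at most $2$. Riemann–Roch gives

$$
h^0(E_N\cap E_S)\ \ge\ \dim\mathfrak s-\sum_{k_j>0}k_j\ >\ 0 .
$$

A common section spans a line with $\deg L_h\ge0$ on both sides, contradicting (3.3). Hence every smooth solution is abelian.

### 3.4 Separated Minuscule Loops

Now take minuscule loops at latitudes satisfying

$$
\sum_ih_i<1,\qquad h_j>\sum_{i>j}h_i\quad\text{for all }j .\tag{3.5}
$$

The choice $h_i=2^{-i}$ is an example. Suppose again that $\mathfrak s\neq0$. Let $E_0,\dots,E_p$ be the bundles met in going from south to north, and let $d_i$ be the degree of $L$ in $E_i$. All weights are $0$ or $\pm1$, so

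$$
\deg L=d_0+\sum_ih_i(d_i-d_{i-1}),\qquad |d_i-d_{i-1}|\le1 .
$$

There are three cases, each contradicting (3.3).

1. If $E_0$ is not holomorphically trivial, it has a line subbundle with $d_0\ge1$. Then $\deg L\ge1-\sum_ih_i>0$.

2. If $E_0$ is trivial and every $B_i$ acts trivially on $\mathfrak s$, a constant line has $\deg L=0$.

3. Otherwise let $B_j$ be the first charge acting nontrivially, so that $E_0=\dots=E_{j-1}$ are trivial. A nonzero minuscule coweight is not in the coroot lattice. The principal bundle underlying $E_j$, for the adjoint group of $\mathfrak s$, is therefore topologically nontrivial. It follows that $E_j$ is not holomorphically trivial, since its constant sections would otherwise trivialize it as a Lie algebra bundle. Choose $L$ with $d_j\ge1$. As $d_{j-1}\le0$, we must have $d_0=d_{j-1}=0$ and $d_j=1$. Then $\deg L\ge h_j-\sum_{i>j}h_i>0$.

In summary, the only smooth solutions in the chamber (3.5) are the abelian ones (2.6).

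## 4 Non-Abelian Saddle Points

### 4.1 Instantons on a Kähler Orbifold

Place one loop on the equator at $\zeta=0$, and take $V=2V_1$ in (2.5). The circle bundle has degree $\pm1$ at each end and $\pm2$ around $y_1$. Adding three points gives a compact Kähler orbifold $X$. It is smooth at $N$ and $S$ and has a $\mathbb C^2/\mathbb Z_2$ point at the loop, whose chart is the ball of section 2.2.

Appendix A shows that $\mathcal A$ is smooth at a pole of $X$ exactly when $A$ and $\Phi$ are smooth at that pole of $S^4$. Circle-invariant instantons on $X$ therefore give smooth saddle points.

We obtain them from the orbifold Donaldson–Uhlenbeck–Yau theorem [17, Thm. 1]: a slope-stable holomorphic bundle on a compact Kähler orbifold has a Hermitian–Einstein metric. By the usual Bochner argument this metric is unique up to scale.

### 4.2 Construction of the Solutions

We begin with $G=SO(3)$. A *pair of charge $p$* consists of rank two bundles $\mathcal E_S\subset\mathcal E_N$ on $\mathbb P^1$ with quotient $\mathbb C[\zeta]/\zeta^p$. We call it *stable* if every line subbundle $L_N\subset\mathcal E_N$, with $L_S=L_N\cap\mathcal E_S$, satisfies

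$$
\deg L_N+\deg L_S<\tfrac12(\deg\mathcal E_N+\deg\mathcal E_S).\tag{4.1}
$$

Write $\mathcal E_N\cong\mathcal O(k)\oplus\mathcal O(k-n_N)$ with $n_N\ge0$, and define $n_S$ in the same way.

A pair defines an equivariant holomorphic bundle $\mathcal E$ on $X$. Pull back $\mathcal E_N$ by $\zeta$ away from the ray joining $y_1$ to $S$, pull back $\mathcal E_S$ away from the ray joining $y_1$ to $N$, and glue over $\zeta\ne0$. The result extends over the three added points:

- Near a pole, $\zeta$ is the projection $\mathbb C^2\setminus0\to\mathbb P^1$, so the pullback is trivial. The two weights of the circle differ by $n_N$ or $n_S$.
- Near the loop, $\zeta=z_1z_2$ in suitable coordinates, and the gluing matrix ${\rm diag}(1,z_1^pz_2^p)$ factorizes. The two weights differ by $p$.

For an invariant connection on a line bundle,

$$
F_{\mathcal A}\wedge\Omega=\big(f^{-2}\hat F|_{S^2}-\partial_t\varphi\;\varpi\big)\wedge dt\wedge\Theta .
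$$

The second term integrates to zero. The degree on $X$ is thus a positive multiple of $\deg L_N+\deg L_S$, and (4.1) is the stability condition for invariant subsheaves of $\mathcal E$.

This implies stability of $\mathcal E$. If $\mathcal E$ were not stable, its line subsheaves of maximal degree would form one point, two points or a $\mathbb P^1$, and the circle would fix one of them.

A stable pair therefore gives a Hermitian–Einstein metric, which is circle-invariant by uniqueness. The trace-free part of its connection is an invariant $SO(3)$ instanton, and hence a smooth solution of (2.1) of charge $p$. Since $\phi=\Phi$ at the poles,

$$
|\alpha\cdot\Phi(N)|=n_N,\qquad|\alpha\cdot\Phi(S)|=n_S .\tag{4.2}
$$

The solution is non-abelian. Otherwise $\phi$ would be a nonzero parallel section of ${\rm ad}\,\mathcal E$, and a stable bundle has none.

Conversely, a non-abelian $SO(3)$ solution descends to $M$ and lifts to $X$. Its bundles on $\mathbb P^1$ come from a pair, unique up to tensoring with a line bundle. The pair is stable by (3.3), applied to ${\rm Hom}(\mathcal E/L,L)\subset E$. It determines the holomorphic bundle on $X$ by Hartogs' theorem, and then the solution by uniqueness of the metric.

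It remains to exhibit stable pairs. Take $\mathcal E_N=\mathcal O^2$ and

$$
\mathcal E_S=\{(\xi_1,\xi_2):\ \xi_2=j(\zeta)\,\xi_1\ \bmod\zeta^p\},\tag{4.3}
$$

with $j$ a polynomial of degree less than $p$. A line subbundle of degree $-d$ in $\mathcal O^2$ is the graph of a rational function of degree $d$. If this function agrees with $j$ to order $k\le p$ at $\zeta=0$, then $\deg L_S=-d-p+k$. Condition (4.1) becomes

$$
k<2d+p/2 .\tag{4.4}
$$

Rational functions of degree $d$ have $2d+1$ parameters, so for generic $j$ we have $k\le2d+1$ for every $d$. Thus the generic pair is stable as soon as $p\ge3$. Dividing by $PGL_2(\mathbb C)$ leaves $p-3$ complex parameters.

For general $G$, suppose $p=\alpha\cdot B\ge3$. Write $B=\frac p2\alpha^\vee+B'$ with $\alpha\cdot B'=0$. Place the solution just found in $\mathfrak{su}(2)_\alpha$, and add the commuting abelian solution with $\varphi=B'V_1$. The complement of the loop retracts to $S^2$, so this is a field on the bundle of class $B$ for the subgroup generated by $SU(2)_\alpha$ and the maximal torus. It is a non-abelian solution of charge $B$. Together with section 3.3, this proves (1.1).

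### 4.3 Example: Charge Three

Applying (4.1) to the largest summand of $\mathcal E_N$ or $\mathcal E_S$ gives $n_N,n_S<p/2$. Also $n_N+n_S\equiv p\bmod 2$. For $p=3$ this leaves

$$
(n_N,n_S)=(0,1)\quad\text{or}\quad(1,0).\tag{4.5}
$$

In the first case the pair has the form (4.3). By (4.4) it is stable exactly when $j'(0)\ne0$, and all such $j$ are equivalent to $j=\zeta$. The second case is its mirror image. There are therefore exactly two non-abelian solutions. At $\theta=0$ each has classical weight $e^{-S}=|q|^{-1/4}$ (appendix B).

## 5 The Exact Expectation Value

The derivation uses two properties of localization, both also used in [1].

*The correlator does not depend on which orbits of $v$ the loops occupy.* In [1, §8.2] this underlies the identification of the charge $p$ loop with $p$ displaced minimal loops. It is an instance of the freedom to choose the $Q$-exact term. The first two equations in (2.2) express $Q^2$-invariance and do not involve the metric on $M$. The third is paired with the auxiliary fields, so its metric may be pulled back by a diffeomorphism of $M$. This has the same effect as moving the points $y_i$.

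*The weight of an abelian saddle point is a product of local factors.* The poles contribute $Z_{\rm north}$ and $Z_{\rm south}$, each the product of classical, one-loop and instanton terms given in [1, eq. (1.2)]. Each loop contributes the determinant of [1, §6.3],

$$
Z_{\rm loop}(\hat a_S,\nu)=\frac{\prod_w\sin^{|w\cdot\nu|/2}\pi(w\cdot\hat a_S-im_w)}{\prod_{\alpha>0}\sin^{|\alpha\cdot\nu|}\pi\,\alpha\cdot\hat a_S}.\tag{5.1}
$$

Here $w$ runs over the hypermultiplet weights, with masses $m_w$. Up to sign, this depends only on the holonomy around the orbits of $v$, which is the same for all the loops.

As in [1], the index does not fix the signs of determinants. For one loop the square roots combine into a meromorphic function, which we take positive on the equatorial contour. For several loops we multiply these functions in order of latitude, dividing by $Z_{\text{1-loop,pole}}^2$ at each intermediate value of $\hat a$.

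We now localize in the chamber (3.5). By section 3.4, the smooth saddle points are exactly (2.6). Minuscule loops do not bubble, and point-like instantons are included in the pole factors. Summing over the saddle points gives (1.2).

For real masses the contours avoid all poles. The vectormultiplet factors and, for unitary groups, the instanton coefficients are singular only where some $\alpha\cdot\hat a_S$ is an integer. By (3.5), the real part $\sum_ih_i\,\alpha\cdot\nu_i$ is an integer only if every $\alpha\cdot\nu_i$ vanishes. That root then contributes as it does without loops.

A hypermultiplet weight contributes, up to a constant,

$$
\frac{\sin^k\pi x}{\mathsf G(1+x)\,\mathsf G(1+n-x)},\qquad x=w\cdot\hat a_S-im_w,\quad n=\sum_iw\cdot\nu_i,\quad 2k=\sum_i|w\cdot\nu_i|-n .
$$

On the contour ${\rm Re}\,x\ge-k$ and ${\rm Re}(n-x)\ge-k$, so the sine cancels the zeros of the denominator.

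## 6 Gauge Theory Computation vs Liouville CFT

### 6.1 Agreement for All Charges

Consider $SU(2)$ $\mathcal N=2^*$ theory with real $m\ne0$, and let $T_p$ be the product of $p$ minimal loops. Define

$$
g(z)=\frac{\mathsf G(z)\,\mathsf G(2+z)}{\mathsf G(1+z+im)\,\mathsf G(1+z-im)},\qquad\gamma(z)=\frac{g(z+1)}{g(z)}=\frac{\Gamma(z)\,\Gamma(2+z)}{\Gamma(1+z+im)\,\Gamma(1+z-im)},
$$

$$
u(z)=\gamma(z)\gamma(-1-z)=\frac{\sin\pi(z+im)\,\sin\pi(z-im)}{\sin^2\pi z},\qquad\mathcal F(z)=q^{-z^2/4}Z_{\rm inst}(z).
$$

The function $\mathcal F$ is even, and $\bar{\mathcal F}$ denotes the same series in $\bar q$. The one-loop factor at a pole is $[g(z)g(-z)]^{1/2}$, and each loop contributes $u^{1/2}$.

Put $\sigma_i=\alpha\cdot\nu_i=\pm1$, $n=\sum_i\sigma_i$ and $z=-\alpha\cdot\hat a_S$. Using $g(-z)g(z+n)=u^n\,g(z)g(-z-n)$, the integrand of (1.2) is

$$
I_n(z)=u(z)^{(p-n)/2}\;g(-z)\bar{\mathcal F}(z)\;g(z+n)\mathcal F(z+n),\qquad I_{-n}(-z)=I_n(z).\tag{6.1}
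$$

For $n\ge0$, its poles in the strip $-n-1<{\rm Re}\,z<1$ lie at integers. The classical factors give Gaussian decay along vertical lines.

The contour is ${\rm Re}\,z=-\sum_ih_i\sigma_i$. In the chamber (3.5) it lies between $-1$ and $0$ if $\sigma_1=1$, and between $0$ and $1$ if $\sigma_1=-1$. Hence

$$
\langle T_p\rangle=2\sum_{k=0}^{p-1}\binom{p-1}{k}\int_{{\rm Re}\,z=-1/2}\frac{dz}{2i}\;I_{p-2k}(z).\tag{6.2}
$$

Setting $h_i=\frac12$ in the abelian sum instead reproduces the formula of [1, §7.3], including its bubbling coefficients. By the symmetry in (6.1), that formula is

$$
\langle T_p\rangle_{\rm ab}=2\sum_{k=0}^{p-1}\binom{p-1}{k}\int_{{\rm Re}\,z=k-p/2}\frac{dz}{2i}\;I_{p-2k}(z).\tag{6.3}
$$

The Liouville loop operator of [9,10] is

$$
(\mathcal L\mathcal F)(z)=\gamma(z)\mathcal F(z+1)+\gamma(-z)\mathcal F(z-1).
$$

Conjugation by $g$ replaces its two coefficients by $1$ and the periodic function $u$. The sum in (6.2) is therefore

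$$
g(-z)\bar{\mathcal F}(z)\,g(z+1)\,(\mathcal L^{p-1}\mathcal F)(z+1).
$$

Appendix C shows that $\mathcal L^k\mathcal F$ has no poles in $|{\rm Re}\,z|<2$, for any $k$. We may thus move the contour to the imaginary axis. Symmetrizing in $z\to-z$ gives

$$
\langle T_p\rangle=\int_{i\mathbb R}\frac{dz}{2i}\;g(z)g(-z)\,\bar{\mathcal F}(z)\,(\mathcal L^p\mathcal F)(z).\tag{6.4}
$$

This is the Liouville prediction, for every $p$.

### 6.2 The Missing Terms

For $p=1$ the contours in (6.2) and (6.3) coincide. For $p=2$ no pole separates them, since the zero of $g(z)g(-z)$ at $z=0$ cancels the pole of $u$. The two formulas agree in these cases, as (1.1) leads one to expect.

For $p=3$, the contour of $I_3$ crosses $z=-1$ and that of $I_{-1}$ crosses $z=0$. Therefore

$$
\langle T_3\rangle-\langle T_3\rangle_{\rm ab}=2\pi\Big(\mathop{\rm Res}_{z=-1}I_3+\mathop{\rm Res}_{z=0}I_1\Big).
$$

The first pole comes from the instanton sum. By (C.1),

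$$
\mathop{\rm Res}_{z=2}\mathcal F=-\tfrac12m^2(1+m^2)\,\mathcal F(0),\qquad\text{while}\qquad g(2)=\frac{2\sinh\pi m}{\pi m(1+m^2)}\,g(1).
$$

The second comes from the determinants. Near $z=0$,

$$
u(z)\simeq\frac{\sinh^2\pi m}{\pi^2z^2},\qquad g(-z)\simeq-\frac{\pi m\,z}{\sinh\pi m}\,g(1).
$$

The two residues have the same coefficient:

$$
\mathop{\rm Res}_{z=-1}I_3=-\frac{m\sinh\pi m}{\pi}\,g(1)^2\,\mathcal F(0)\bar{\mathcal F}(1),\qquad\mathop{\rm Res}_{z=0}I_1=-\frac{m\sinh\pi m}{\pi}\,g(1)^2\,\mathcal F(1)\bar{\mathcal F}(0).\tag{6.5}
$$

Since $g(1)=|\mathsf G(2+im)|^{-2}$, their sum gives (1.4). At weak coupling this term is of order $|q|^{-1/4}$, which exceeds the bubbling term of order $|q|^{-1/8}$.

The two terms in (6.5) match the two solutions (4.5). The arguments of the instanton sums are $n_N$ and $n_S$, and the power of $|q|$ is the classical weight. The prefactor is the product of the pole determinants at $0$ and $1$ and the charge three loop determinant $u^{3/2}$, with one vanishing weight removed. The overall $2\pi$ is fixed by (6.2); we have not computed it separately from the measure around these solutions.

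As a further check, put the charge three loop at latitude $h$. The contour of $I_3$ is then ${\rm Re}\,z=-3h$, so the abelian sum jumps at $h=\frac13$ by the first term of (6.5). For the pair $j=\zeta$, the degree of the graph of $\zeta$ exceeds the slope by $-h+\frac12(1-h)$. This pair becomes stable at exactly the same latitude.

For odd $p=2l+1\ge5$, the difference between (6.2) and (6.3) is a sum of residues at integers $|z|\le l$. The power $\bar q^{-l^2/4}$ occurs only in the residue of $I_p$ at $z=-l$. There the $l$-instanton coefficient of $\mathcal F(z+p)$ has a double pole (appendix C), and $g(l)g(l+1)\ne0$. The residue contains a nonzero multiple of $l\log\bar q-(l+1)\log q$, so the difference does not vanish.

For even $p\ge4$, the contour of the sector $n=p-2$ in (6.3) passes through a double pole. At zero instanton number, with $z=-n/2+2ia$,

$$
I_n\simeq-\frac{\sinh^2\pi m}{4\pi^2a^2}\;g(n/2)^2\;|q|^{-n^2/8}.
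$$

The sector $-n$ contributes with the same sign. Sectors with smaller $|n|$ have less singular powers of $q$. The exponents in the sector $p$ differ from this one by $(p-1)/4$ modulo integers. Nothing can cancel the pole, and (6.3) diverges.

## 7 Conclusion

We have shown that an 't Hooft loop on $S^4$ has smooth non-abelian saddle points precisely when $\alpha\cdot B\ge3$ for some root. They are distinct from monopole bubbling, since they extend over the whole sphere. For products of minuscule loops, their total effect is accounted for by the contours (1.3). In $SU(2)$ $\mathcal N=2^*$ theory this restores the agreement with Liouville theory, which without them fails at the same threshold $p=3$.

Formula (1.2) does not cover loops that cannot be split into minuscule ones, such as those of $E_8$. For these, (1.1) decides whether the abelian list is complete, but the extra contributions remain to be evaluated.

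## A Regularity of the Lift

Setting $\mathcal W=U^2V/8$, the metric (2.5) becomes

$$
ds_X^2=\frac{8}{(1+\rho)^2}\big(\mathcal W\,dy^2+\mathcal W^{-1}\Theta^2\big).
$$

We need it near $y_i$ for $V=V_i$, and near $y=0$ for $V=2V_1$. The point $S$ follows by reflection. At the loop, $V=2V_1$ gives the $\mathbb Z_2$ quotient of the first case.

Centre $y$ at the point in question, let $\varrho=|y|$, and let $*$ be the flat Hodge star. In both cases (2.4) gives

$$
\mathcal W=\lambda_1\lambda_2,\qquad \lambda_1=\frac1{2\varrho}+c,\qquad d\Theta=\pm*(\lambda_2d\lambda_1-\lambda_1d\lambda_2),
$$

where $c$ is constant and $\lambda_2$ is smooth and harmonic with $\lambda_2(0)=1$.

Let $ds_0^2=dy^2/2\varrho+2\varrho\,\Theta_0^2$ be flat $\mathbb R^4$, with $d\Theta_0=\pm*d(1/2\varrho)$. On it $y^k$, $\varrho$ and $\varrho\Theta_0$ are smooth. So are the Kähler forms $\omega_k=dy^k\wedge\Theta_0\pm*dy^k/2\varrho$. Now

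$$
d(\Theta-\lambda_2\Theta_0)=\mp c*d\lambda_2-(\partial_k\lambda_2)\,\omega_k
$$

is smooth, and the vertical component $1-\lambda_2$ vanishes at the origin. After a gauge transformation of the circle bundle, $\Theta-\lambda_2\Theta_0$ is therefore smooth.

With $\Lambda=2\varrho\mathcal W$, the form $\beta=\Theta-\Lambda\Theta_0$ is then smooth as well, and

$$
\mathcal W\,dy^2+\mathcal W^{-1}\Theta^2=\Lambda\,ds_0^2+4\varrho\,\Theta_0\,\beta+2\varrho\,\beta^2/\Lambda
$$

is a smooth metric. The Kähler form is parallel, so it also extends.

At $N$ we have $\Theta_0=-\eta$ and $V/\sin^2\vartheta=(1+\rho)\lambda_2$. Hence

$$
\Phi=(1+\rho)\lambda_2\,\phi,\qquad\mathcal A=A-\phi\,\big[\Theta+(1-\rho)\lambda_2\,\eta\big].
$$

The bracket is smooth. If $\mathcal A$ is a smooth invariant connection then $\phi$ is smooth, being the difference between the circle action and its horizontal lift. Smoothness of $\mathcal A$ is thus equivalent to smoothness of $(A,\Phi)$.

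## B The Classical Action

Let $s=\sin\vartheta$, $c=\cos\vartheta$ and $\theta=\Phi_0=0$. Equations (2.1) give

$$
\tfrac12|F_{\mu\nu}|^2=s^{-2}\big(|D(c\Phi)|^2+|D\Phi|^2\big).
$$

The Bianchi identity for (2.3) gives $D^\mu\big(s^{-4}D_\mu(s^2\Phi)\big)=0$. Together they imply

$$
\tfrac12|F_{\mu\nu}|^2+|D\Phi|^2+2|\Phi|^2=\nabla\cdot\Big[s^{-2}\nabla|\Phi|^2+c\,(2-s^2)\,s^{-3}|\Phi|^2\,\partial_\vartheta\Big].
$$

For an equatorial loop, the flux through a thin tube around it is cancelled by the boundary term of [1, §4]. The poles leave

$$
S=-\frac{4\pi^2}{g_{\rm YM}^2}\big(|\Phi(N)|^2+|\Phi(S)|^2\big).
$$

By (4.2), for $SO(3)$ this is $e^{-S}=|q|^{-(n_N^2+n_S^2)/4}$.

## C Cancellation of Poles

Take $\varepsilon_1=b$ and $\varepsilon_2=1/b$ with $b^2$ irrational. Put $e_{r,s}=rb+s/b$, $e=e_{1,1}$ and $\mu=e/2+im$. We use the recursion relation proposed in [18] and proved for the instanton sum in [19]. It states that $\mathcal F$ has only simple poles, at $\pm e_{r,s}$ with $r,s\ge1$, and that

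$$
\mathop{\rm Res}_{z=e_{r,s}}\mathcal F=R_{r,s}\,\mathcal F(e_{r,-s}),\qquad R_{r,s}=-\frac{\prod_{k,l}(e_{k,l}-\mu)}{\prod_{(k,l)\ne(0,0)}e_{k,l}} .\tag{C.1}
$$

The products run over $1-r\le k\le r$ and $1-s\le l\le s$. Up to a $z$-independent factor, $\mathcal F$ is the torus conformal block [19]. Its coefficients are therefore regular at $b=1$, away from the integers $|z|\ge2$.

For $l\ge2$, the factor $e_{-1,1}$ gives $R_{l,1}$ a simple pole at $b=1$. At instanton number $l$, the only poles approaching $l+1$ are $e_{l,1}$ and $e_{1,l}$. They merge into a double pole with the nonzero coefficient $\lim R_{l,1}(e_{l,1}-e_{1,l})$, as used in section 6.2.

Now let $\Gamma_b$ be the double gamma function, and define

$$
\kappa(z)=\frac{\Gamma_b(\mu+z)\,\Gamma_b(\mu-z)}{\Gamma_b(e+z)\,\Gamma_b(e-z)},\qquad\mathsf f=\kappa\,\mathcal F .
$$

The zeros of $\kappa$ cancel the poles of $\mathcal F$, so $\mathsf f$ is even and holomorphic near the real axis. The shift relations of $\Gamma_b$ give

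$$
\frac{\Gamma_b(x+e_{r,s})\,\Gamma_b(x-e_{r,s})}{\Gamma_b(x+e_{r,-s})\,\Gamma_b(x-e_{r,-s})}=\prod_{k=-r}^{r-1}\prod_{l=-s}^{s-1}\frac1{x+e_{k,l}} .
$$

Applying this at $x=\mu$ and $x\to e$ yields $\kappa'(e_{r,s})=\kappa(e_{r,-s})/R_{r,s}$. Thus (C.1) becomes

$$
\mathsf f(e_{r,s})=\mathsf f(e_{r,-s})\qquad\text{for all }r,s\in\mathbb Z .\tag{C.2}
$$

Relations of this form appear in [20]. The next step follows Chalykh's treatment of Macdonald operators [21]. Set

$$
(\mathcal M\mathsf f)(z)=C(z)\,\mathsf f(z+b)+C(-z)\,\mathsf f(z-b),\qquad C(z)=\frac{\sin\pi b(z+e-\mu)}{\sin\pi bz}.
$$

By the reflection formula, $\kappa^{-1}\mathcal M\kappa$ has shift coefficients $\gamma_b(\pm z)$, where

$$
\gamma_b(z)=\frac{\Gamma(bz)\,\Gamma(b(z+e))}{\Gamma(b(z+\mu))\,\Gamma(b(z+e-\mu))}.
$$

It therefore reduces to $\mathcal L$ at $b=1$.

The sum $C(z)+C(-z)$ is constant, and $\mathsf f(z+b)-\mathsf f(z-b)$ vanishes at $z=s/b$ by (C.2). Hence $\mathcal M\mathsf f$ is again even and holomorphic near the real axis. It also obeys (C.2), because $C$ has period $1/b$. By induction, $\kappa^{-1}\mathcal M^k\mathsf f$ has no poles on the interval $|z|<e$.

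Finally let $b\to1$, and draw a small circle around $z_0\in\{0,\pm1\}$. Poles cancel only between terms with the same power of $q$ at the pole. For $b$ near $1$, the cancellation thus holds separately within each finite group of terms whose powers agree at $(z,b)=(z_0,1)$. Each group is holomorphic inside the circle and converges uniformly on it, so its limit is holomorphic. The only other possible poles of $\mathcal L^k\mathcal F$ are at integers $|z|\ge2$. This proves the claim used in section 6.1.
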